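\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{idea}{Idea of the proof}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cH}{\mathcal H}
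\newcommand{\fg}{\mathfrak g}\newcommand{\fl}{\mathfrak l}\newcommand{\fz}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}\newcommand{\fn}{\mathfrak n}
\newcommand{\bY}{\mathbf Y}\newcommand{\bC}{\mathbf C}\newcommand{\bc}{\mathbf c}
\newcommand{\der}{\mathrm{der}}\newcommand{\ee}{\mathrm e}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ab}{ab}\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Relative character varieties in positive characteristic]{Log Calabi--Yau compactifications of relative character varieties in positive characteristic}
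\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M35, 14G17; Secondary 14M27, 13A35, 19C20}

\begin{abstract}
Su proved that normalized relative character varieties over $\C$ have log Calabi--Yau compactifications of Fano type, provided the conjugacy classes at the punctures are generic. We extend this theorem to every very good characteristic, and to every characteristic for $\GL_n$, with arbitrary Jordan types. In characteristic $p>0$ the compactification is globally $F$-regular, and it is Frobenius split compatibly with its boundary. In positive genus, and for groups of type $A$, we also remove the genericity hypothesis. The compactification then remains log Calabi--Yau, of Fano type and Frobenius split, but it need not be $F$-regular.

A class in $K_2$ shows that the Goldman volume form has at most simple poles. To see that a pole occurs along each boundary divisor, we replace a degenerating local system by a connection on a fine triangulation and prove a non-archimedean Poincar\'e inequality.
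\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Relative character varieties}
Fix an algebraically closed field $\Bbbk$ of characteristic $p\ge0$ and a connected reductive group $G$ over $\Bbbk$. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $k\ge1$ boundary circles, and put $m=2g+k$. Choose conjugacy classes $\bC=(C_1,\dots,C_k)$ with closures $Y_i$. We study
\[
 R_\bY=\Bigl\{(A_j,B_j,M_i)\in G^{2g}\times\textstyle\prod_iY_i:\
 \prod_j[A_j,B_j]\prod_iM_i=1\Bigr\}_{\mathrm{red}},\qquad U_\bY=R_\bY\git G,
\]
and the normalization $U_\bY^\nu$. As in \cite{Su}, the classes are \emph{intrinsically generic} if no proper parabolic subgroup $Q$ contains semisimple elements $x_i\in Y_i$ with $x_1\cdots x_k\in[Q,Q]$.

A \emph{log Calabi--Yau compactification} of a normal variety $U$ is a normal projective variety $X\supset U$ whose reduced boundary $D$ is a divisor, with $K_X+D\sim0$ and $(X,D)$ log canonical. We say that $X$ is of \emph{Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. Discrepancies are tested on all divisorial valuations, so resolution of singularities is not assumed.

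\subsection{History and motivation}
Over $\C$, compactifications with trivial log canonical class were constructed for $\SL_2$ by Whang \cite{Whang} and by Arg\"uz and Bousseau \cite{AB}, for $\GL_n$ and $\SL_n$ on the torus by Mauri, Mazzon and Stevenson \cite{MMS}, and for $\SL_3$ by Kim \cite{Kim}. The closest earlier result is Su's theorem \cite[Thm.~A]{Su}: for complex reductive $G$ and intrinsically generic $\bC$, each component of $U_\bY^\nu$ has a log Calabi--Yau compactification of Fano type, which is therefore Cohen--Macaulay. Huang and Su \cite{HS} went on to determine the dual complexes, for the same data and for closed surfaces.

The varieties $U_\bY$ make sense over any field, but both halves of Su's proof need characteristic zero. The upper bound on the poles of the volume form comes from nonabelian Hodge theory. The lower bound uses the fact that Poisson brackets pass to reductions and normalizations, which is false in characteristic $p$ (Section~\ref{subsec:model}). Moreover, Fano type no longer implies Cohen--Macaulay. We know of no earlier general compactification theorem for $U_\bY$ in positive characteristic. For the related class of locally acyclic cluster algebras, strong $F$-regularity is proved in \cite{BMRS}.

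\subsection{Main results}
The prime $p$ is \emph{very good} for $G$ if each simple factor satisfies the following condition: $p\nmid n$ in type $A_{n-1}$; $p>2$ in types $B,C,D$; $p>3$ in types $G_2,F_4,E_6,E_7$; and $p>5$ in type $E_8$. We count $p=0$ as very good.

\begin{mainresult}[Section~\ref{sec:proofA}]\label{thm:A}
Suppose that $p$ is very good for $G$, or that $G=\GL_n$ and $p$ is arbitrary. Assume at least one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\bC$ is intrinsically generic;
\item $g\ge1$;
\item all simple factors of $G$ have type $A$.
\end{enumerate}
Then every irreducible component $U$ of $U_\bY^\nu$ has canonical singularities and a log Calabi--Yau compactification $(X,D)$ with $X$ of Fano type. If $p>0$, then $X$ is Frobenius split compatibly with $D$.
\end{mainresult}

Su's theorem is case (a) with $\Bbbk=\C$. For $\GL_n$, Theorem~\ref{thm:A} places no condition on the characteristic, the surface or the classes. Under Su's hypothesis we obtain more.

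\begin{mainresult}[Section~\ref{sec:Freg}]\label{thm:B}
In case \textup{(a)} of Theorem~\ref{thm:A}, with $p>0$, the variety $X$ may be chosen globally $F$-regular. In particular $X$ is Cohen--Macaulay, and nef line bundles on $X$ have no higher cohomology. The variety $U$ is Gorenstein and strongly $F$-regular.
\end{mainresult}

Genericity cannot be dropped from Theorem~\ref{thm:B} (Example~\ref{ex:sym}). The theorem has an arithmetic consequence.

\begin{corollary}[Section~\ref{sec:Freg}]\label{cor:count}
In the situation of Theorem~\ref{thm:B}, suppose that $G$ is split over $\mathbb F_q$ and that the $C_i$ and $U$ are defined over $\mathbb F_q$. Then $\#U(\mathbb F_q)\equiv1\pmod p$.
\end{corollary}

We leave two cases open. For groups other than $\GL_n$, we do not treat primes that are not very good. For nongeneric classes in genus zero outside type $A$, we obtain the compactification only under the dimension inequality \eqref{eq:star}, and only for components containing an irreducible representation with $M_i\in C_i$ (Theorem~\ref{thm:poles}).

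\subsection{The model calculation}\label{subsec:model}
For $\SL_2$ and $(g,k)=(1,1)$, fixing the boundary trace $c$ leads to the cubic surface
\[
 \Phi=t(x^2+y^2+z^2)-xyz-(c+2)t^3=0,
\]
with boundary $t=0$. Since $\Phi\equiv-xyz\bmod t$, the monomial $(xyzt)^{p-1}$ has coefficient $1$ in $(t\Phi)^{p-1}$. So $(t\Phi)^{p-1}$ defines a Frobenius splitting of $\mathbb P^3$ compatible with the cubic and its boundary \cite[\S1.3]{BK}, for every $p$ and $c$. Equivalently, the Cartier operator fixes $dx\wedge dy/(2z-xy)$.

Two small examples show why the Poisson method of \cite{Su} does not reach this conclusion. In $\Bbbk[x,y]$ with $\{x,y\}=1$, the ideal $(x^p)$ is Poisson, yet $dx\wedge dy$ has no pole along $x=0$. For odd $p$, the bracket $\{x,y\}=1/x$ preserves $\Bbbk[x^2,x^p,y]$ but not its normalization.

\subsection{Ideas of the proofs}
We use Su's compactification by degrees of matrix coefficients \cite[\S11]{Su}, and the Pfaffian $\Omega$ of the Goldman form $\omega$.

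\emph{The poles are at most simple.} The form $\omega$ is the logarithmic differential of a class in $K_2$. This idea appears in the work of Fock and Goncharov \cite{FG}. Our construction through $H_2(\SL)$ is that of Pappas \cite[\S2]{Pappas} for closed surfaces, and the reduction to block triangular matrices at the punctures resembles arguments in \cite{Mellit} and \cite[\S12]{Su}. What has to be added is descent through wildly ramified extensions.

\emph{The poles are present.} This is the main step. A boundary divisor gives a local system over a valued field. On a fine triangulation its transport matrices are nearly integral, and we choose the frames that minimize their singular values. Huang and Su \cite[\S1.4]{HS} use fine graphs and singular values over $\C$ to recover Higgs fields. Here minimality yields a dichotomy. Either the connection is close to one with values in a proper Levi subgroup, or it satisfies a Poincar\'e inequality whose constant tends to $1$. Newton's method and a dimension count exclude the first alternative. In the second, bounded cocycles integrate to bounded discs, and Poincar\'e duality produces the pole.

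\subsection{Organization and conventions}
Section~\ref{sec:bg} collects background, and Section~\ref{sec:interior} studies the strata of $U_\bY$. Sections~\ref{sec:K2} and~\ref{sec:poles} prove the two bounds on poles. Sections~\ref{sec:proofA} and~\ref{sec:Freg} deduce the main theorems. A \emph{Levi subgroup} is the centralizer of a torus. A tuple in a reductive group $L$ is \emph{$L$-irreducible} if it lies in no proper parabolic subgroup of $L$.

\section{Background}\label{sec:bg}

\subsection{Reductive groups}
Call a group \emph{admissible} if it is a Levi subgroup of $\GL_n$ or of a connected reductive group for which $p$ is very good. From now on $G$ is admissible. Fix a maximal torus $T$, with Lie algebra $\ft$.

\begin{fact}\label{fact:groups}\mbox{}
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an embedding $G\subset\GL(V)$ such that $\tr(\xi\eta)$ is nondegenerate on $\fg=\Lie G$.
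\item Over any algebraically closed extension of $\Bbbk$, the centralizer in $G$ of an element of $\ft$ is a Levi subgroup \cite[\S3]{St75}.
\item There are finitely many unipotent classes and nilpotent orbits, and all conjugacy classes have even dimension. In a simple factor, the closure of each nontrivial unipotent class contains the class of long root elements. That class has dimension $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number \cite{Spa,Wang}.
\end{enumerate}
\end{fact}

For (i), Garibaldi \cite{Gar} shows that a split simple group in very good characteristic has a nondegenerate trace form. Apply this to the simple adjoint quotients and add characters. If $p>0$, adding $p$ copies of a faithful representation does not change the form; if $p=0$, any faithful representation will do. Nondegeneracy passes to centralizers of tori and of semisimple elements. We fix $V$ with a basis of $T$-weight vectors, and put $n=\dim V$.

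Following \cite{Ric67,BR}, let $\Log:G\to\fg$ send $x$ to the orthogonal projection of $x-1$. This map is equivariant and \'etale at $1$. Its formal inverse $\Exp(z)=1+z+\cdots$ is an equivariant power series over $\Bbbk$. If $\xi\in\fg$ commutes with some elements of $G$ or $\fg$, then so does the formal curve $\Exp(s\xi)$. Hence \emph{all such centralizers are smooth}. In particular $\fz=\fg^G$ is the Lie algebra of $Z(G)$, and comparison of dimensions gives $\fz^\perp=\Lie G_\der$.

\begin{fact}[Invariant theory]\label{fact:git}
Let a reductive group act on an affine variety $W$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The quotient of a closed invariant subvariety maps finitely and injectively to the quotient of $W$. Each point has a limit with closed orbit along some cocharacter \cite{MFK}.
\item A point with closed orbit has reductive reduced stabilizer \cite{Ric77}. If its stabilizer is smooth and linearly reductive, there is an \'etale slice at the point \cite{BR}.
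\item An orbit in $G^m$ is closed exactly when it contains an $L$-irreducible tuple for some Levi subgroup $L$. The $G$-irreducible tuples are the stable points for $G/Z(G)$ \cite{BMR}. The map $L^m\git L\to G^m\git G$ is finite \cite{Martin}.
\end{enumerate}
\end{fact}

\subsection{The group \texorpdfstring{$K_2$}{K2}}
All group homology has integral coefficients.

\begin{fact}\label{fact:K2}
Let $A$ be a local $\Bbbk$-algebra and $F\supset\Bbbk$ a field.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $K_2(A)=H_2(\SL(A))$. The group $K_2(F)$ is generated by the symbols $\{x,y\}$, which are the classes of the commuting pairs $\operatorname{diag}(x,x^{-1},1)$, $\operatorname{diag}(y,1,y^{-1})$ \cite{Milnor}.
\item If $Q\subset\GL_n$ is a block triangular group with block diagonal quotient $M$, then $H_*(Q(A))\to H_*(M(A))$ is an isomorphism \cite[\S1]{NS}.
\item If $p>0$ and $F_1/F$ is finite Galois, then $K_2(F)/p^a$ is the group of Galois invariants of $K_2(F_1)/p^a$. Indeed, $K_2(F)/p^a$ is the group of sections of the \'etale sheaf $W_a\Omega^2_{\log}$ \cite[Cor.~2.8]{BlochKato}.
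\end{enumerate}
\end{fact}

\subsection{Volume forms and Frobenius splittings}
For $p>0$, let $\mathsf C$ be the Cartier operator on rational top forms \cite[\S1.3]{BK}. It is additive, satisfies $\mathsf C(\varphi^p\eta)=\varphi\,\mathsf C\eta$, and fixes products of forms $\dlog\varphi$. For every divisorial valuation $v$,
\begin{equation}\label{eq:cartier}
 \ord_v(\mathsf C\eta)+1\ge(\ord_v\eta+1)/p .
\end{equation}

Let $X$ be normal and projective, let $D$ be the support of an effective ample Cartier divisor $Z$, and put $U=X\setminus D$. A rational top form $\Omega$ is a \emph{Calabi--Yau form} on $(X,D)$ if:
\begin{itemize}
\item $\divi\Omega=-D$;
\item $\ord_v\Omega\ge-1$ for all divisorial $v$, and $\ord_v\Omega\ge0$ if $v$ has a center on $U$;
\item $\mathsf C\Omega=\Omega$ if $p>0$.
\end{itemize}

\begin{lemma}\label{lem:criterion}
If $(X,D)$ has a Calabi--Yau form, then the conclusions of Theorem~\ref{thm:A} hold. If moreover $p>0$ and $U$ is strongly $F$-regular, then $X$ is globally $F$-regular.
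\end{lemma}

\begin{proof}
We have $K_X+D\sim0$, and the discrepancy of $v$ is $\ord_v\Omega$. So $(X,D)$ is log canonical and $U$ is canonical. As in \cite[\S11]{Su}, for small rational $\epsilon>0$ the pair $(X,D-\epsilon Z)$ is klt and $-(K_X+D-\epsilon Z)$ is ample.

Put $\phi(\varphi)=\mathsf C(\varphi\Omega)/\Omega$, so that $\phi(1)=1$. By \eqref{eq:cartier}, $\phi$ preserves regularity along divisors of $U$, and $v(\phi\varphi)\ge v(\varphi)/p$ along each component of $D$. Thus $\phi$ is a splitting compatible with $D$. Its $e$-th iterate splits $\cO_X\to\Fr^e_*\cO_X(Z)$ once $Z\le(p^e-1)D$. As $U$ is affine, the last assertion is the criterion \cite[Thm.~3.9]{SS}.
\end{proof}

\subsection{Valued fields}\label{subsec:valued}
Let $\Bbbk_1\supset\Bbbk$ be algebraically closed, and let $K=\Bbbk_1((t^\R))$ be the field of Hahn series, with $|t|=\ee^{-1}$ and valuation ring $\cO$. It is complete and algebraically closed. For a $\Bbbk$-vector space $W$, we give $W\otimes K$ the maximum norm in any $\Bbbk$-basis. For $h\in G(K)$ put
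\[
 \ell(h)=\log\max(\|h\|,\|h^{-1}\|).
\]
A real cocharacter $\sigma$ of $T$ defines $t^\sigma\in T(K)$. We use the Iwasawa decomposition $G(K)=G(\cO)Q(K)$ for parabolic $Q$, and the Cartan decomposition $G(K)=\bigcup_\sigma G(\cO)t^\sigma G(\cO)$ with $\sigma$ dominant \cite{BT}. For a nonzero vector $y$ in any representation,
\begin{equation}\label{eq:convex}
 s\longmapsto\log\|t^{s\sigma}y\|\quad\text{is convex},
\end{equation}
because it is a maximum of affine functions.

We shall consider finite families of scalars or matrices depending on an integer $N$. Fix a nonprincipal ultrafilter. Assertions are understood for almost all $N$, and $o(1)$ denotes a sequence with limit $0$ along the ultrafilter. A family is \emph{moderate} if its largest norm is at most $\ee^{o(1)}$; for group elements we require this of the inverses too. A family is \emph{small} if its largest norm is at most $\ee^{-\epsilon}$ for some $\epsilon>0$ independent of $N$.

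The moderate scalars form a valuation ring $\cO^\sharp$ of the ultrapower of $K$, with $\cO^\sharp\cap K=\cO$. Its maximal ideal consists of the small scalars. We write $x\mapsto x^\sharp$ for reduction to its residue field $\Bbbk^\sharp$. This field is algebraically closed, and points of smooth $\Bbbk$-varieties lift from $\Bbbk^\sharp$ to $\cO^\sharp$.

The next lemma is a standard form of semistable reduction.

\begin{lemma}\label{lem:KN}
Let $H$ be a reductive $\Bbbk$-group with representations $W_1,\dots,W_l$, and let $y_i\in W_i\otimes K$. The set of $\alpha\in\R^l$ for which some $h\in H(K)$ satisfies $\|hy_i\|\le\ee^{\alpha_i}$ for all $i$ is closed. For each such $\alpha$, one can choose $h$ so that the reduction of $(t^{\alpha_i}hy_i)_i$ over $\Bbbk_1$ has closed orbit.
\end{lemma}

\begin{proof}
If $\alpha$ is a limit of such vectors, the conditions $t^{\alpha_i}hy_i\in W_i\otimes\cO^\sharp$ have a solution $h$ in the ultrapower. They then have a solution over $(K,\cO)$, by model completeness of algebraically closed valued fields \cite{Rob}. Next choose a cocharacter $\lambda$ over $\Bbbk_1$ that degenerates the reduction to a point with closed orbit, and replace $h$ by $\lambda(t^\delta)h$ with $\delta>0$ sufficiently close to $0$.
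\end{proof}

\section{The interior}\label{sec:interior}

\subsection{Strata}
Let $L$ be a Levi subgroup and $c_i\in L\cap Y_i$. Let $R^\circ(L,\bc)\subset R_\bY$ consist of the $L$-irreducible tuples in $L$ with $M_i\in L\cdot c_i$. If it is nonempty, we call it a \emph{stratum}; then $\prod_ic_i\in L_\der$. There are finitely many strata up to conjugacy, and their images cover $U_\bY$. Put
\[
 d(L,\bc)=(2g-2)\dim L+2\dim Z(L)+\textstyle\sum_i\dim(L\cdot c_i),
\]
an even integer. For $L=G$ and $c_i\in C_i$ we write simply $R^\circ$ and $d$. The set $R^\circ$ is the preimage of an open subset $U^\circ\subset U_\bY$.

For $\rho\in R^\circ$, let $H^1_{\rm par}(\fg_\rho)$ be the image of $H^1(\Sigma,\partial\Sigma;\fg_\rho)$ in $H^1(\Sigma;\fg_\rho)$. The cup product and the trace form give the \emph{Goldman pairing} $\omega$ on this space \cite{Gol,GHJW}. It is nondegenerate by Poincar\'e--Lefschetz duality. The next lemma adapts \cite[\S\S3--4]{Su}.

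\begin{lemma}\label{lem:local}
Let $\rho\in R_\bY$ be $G$-irreducible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Z_G(\rho)/Z(G)$ is finite, and $p$ does not divide its order.
\item The map $G^{2g}\times G^k\to G_\der$, $(A_j,B_j,h_i)\mapsto\prod_j[A_j,B_j]\prod_ih_iM_ih_i^{-1}$, is smooth at the point given by $\rho$.
\item $R^\circ$ is smooth. The variety $U^\circ$ is \'etale locally $S/\Gamma$, where $S$ is smooth of dimension $d$ with tangent spaces $H^1_{\rm par}(\fg_\rho)$, and $\Gamma$ is a finite group with $p\nmid|\Gamma|$ that preserves $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Finiteness in (i) is stability. By the Borel--Tits theorem, the centralizer of a nontrivial unipotent element lies in a proper parabolic subgroup. So $Z_G(\rho)$ contains no such element, which proves (i). The cokernel in $\fg$ of the differential in (ii) is $H^2(\Sigma,\partial\Sigma;\fg_\rho)$. It is dual to $\fg^\rho$, which equals $\fz$ because centralizers are smooth. Hence the image is $\Lie G_\der$. Part (iii) follows from (i), (ii) and the slice theorem.
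\end{proof}

Applying the lemma to $L$, we see that the image of $R^\circ(L,\bc)$ has dimension at most $d(L,\bc)$. Consider the condition
\begin{equation}\label{eq:star}
 d(L,\bc)<d\quad\text{for every stratum with }L\ne G.\tag{$*$}
\end{equation}
By parity, \eqref{eq:star} implies
\begin{equation}\label{eq:codim}
 \dim(U_\bY\setminus U^\circ)\le d-2 .
\end{equation}
For intrinsically generic classes every point of $R_\bY$ is $G$-irreducible, so \eqref{eq:star} holds vacuously.

\subsection{The dimension inequality}

\begin{proposition}\label{prop:star}
Suppose that $G_\der$ is simply connected and $R^\circ\ne\varnothing$. If $g\ge1$, or if all simple factors have type $A$, then \eqref{eq:star} holds.
\end{proposition}

\begin{proof}
We may multiply the $A_j,B_j$ by central elements, and the $C_i$ by central elements with product $1$. This moves everything into $G_\der$. The differences $d-d(L,\bc)$ add over the simple factors, so assume that $G$ is simple and simply connected. For $\SL_n$, computations in the Lie algebra are made in $\GL_n$. Take a stratum with $L\ne G$, and put $\delta=\dim Z(L)$ and $\Delta_i=\dim C_i-\dim L\cdot c_i\ge0$. Then
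\[
 d-d(L,\bc)=(2g-2)(\dim G-\dim L)-2\delta+\textstyle\sum_i\Delta_i .
\]
Since $\dim G-\dim L\ge2\delta$, this is positive for $g\ge2$.

\emph{Genus one, all classes central.} There is an irreducible pair with $[A,B]=z$ central, and the stratum gives $z\in L_\der$. The unipotent part of $A$ commutes with $B$, so $A$ is semisimple. The element $B$ acts on the connected reductive group $Z_G(A)$ with finitely many fixed points. Hence $Z_G(A)$ is a torus \cite[10.12]{St68}, say $T$, and $B$ acts by a Weyl group element $w$ with no nonzero fixed cocharacter.

As $w(A)=z^{-1}A$, the element $A$ has finite order. Represent it by a rational cocharacter, which lies inside an alcove because $A$ is regular. This point is fixed by an element of the extended affine Weyl group with linear part $w$. That element preserves the alcove and has only one fixed point, so it permutes the vertices transitively. This forces $G=\SL_n$, with $w$ an $n$-cycle. Then $z$ is a primitive $n$-th root of unity, contradicting $z\in L_\der$.

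\emph{Genus one, some class noncentral.} We first show that $\Delta_i\ge2\delta$ if $C_i$ is noncentral. Write $c=c_i$. If $c$ is central, then $\Delta_i\ge2h^\vee-2\ge2\rank G\ge2\delta$. Otherwise let $\fn=\bigoplus_\beta\fg_\beta$ be the decomposition under $Z(L)^\circ$ of the nilradical of a parabolic with Levi factor $L$. Then
\begin{equation}\label{eq:defect}
 \dim G\cdot c-\dim L\cdot c=2\textstyle\sum_\beta\rank(\Ad c-1\mid\fg_\beta).
\end{equation}
The weights $\beta$ contributing to this sum span a space of dimension $\delta$. If they did not, $c$ would fix all nonzero weight spaces of a nontrivial cocharacter. Through $\Exp$, it would then centralize two opposite unipotent radicals, and these generate $G$. So $\Delta_i\ge2\delta$ in this case too.

Suppose that $d\le d(L,\bc)$. Then exactly one class $C$ is noncentral, and the preceding inequalities are equalities. Absorb the other classes into $C$, so that $c\in L_\der$. The values of $h^\vee-\rank$ are
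\[
\begin{array}{cccccccc}
A_l,C_l&B_l&D_l&G_2&F_4&E_6&E_7&E_8\\\hline
1&l-1&l-2&2&5&6&11&22
\end{array}
\]
We claim that $G$ is $\SL(V')$ or $\Sp(V')$ and that $C$ consists of transvections. If $c$ is central, equality forces $L$ to be a torus, $c=1$, $h^\vee=\rank G+1$, and $C$ to be the class of long root elements. This is the claim.

If $c$ is noncentral, then $c\in C$ and each rank in \eqref{eq:defect} is at most $1$. As $c$ has determinant $1$ on $\fg_\beta$, it acts unipotently there. So its semisimple part is central, and its unipotent part $u$ is nontrivial. The closure of $L\cdot u$ contains a long root element $u'$ of a simple factor $L_1$ of $L$. Semicontinuity of the ranks in \eqref{eq:defect} gives
\[
 2h^\vee(G)-2\le\dim G\cdot u'\le2h^\vee(L_1)-2+2(\rank G-\rank L_\der).
\]
Outside types $A$ and $C$, the number $h^\vee-\rank$ drops strictly on proper connected subdiagrams. Hence $G$ has type $A$ or $C$, $L_\der=L_1$, and $u'$ is a long root element of $G$. Thus $L_1$ is $\SL(V_1)$ or $\Sp(V_1)$, acting trivially on a complement of $V_1$ in $V'$. Some $\fg_\beta$ is $V_1$ or its dual, so $c-1$ has rank one. The claim follows.

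Now $AB-BA$ has rank one on $R^\circ$. Such matrices have a common eigenvector \cite{Gur}, which contradicts irreducibility.

\emph{Genus zero, type $A$.} We may take $G=\GL_n$. Suppose first that $\Bbbk=\C$. The classes determine a multiplicative preprojective algebra and a dimension vector. The corresponding variety of modules maps onto $R_\bY$, and simple modules map into $R^\circ$ \cite[\S8]{CBS}. By \cite[Thm.~1.1]{CBH}, the condition $R^\circ\ne\varnothing$ implies the numerical hypothesis of \cite[Thm.~1.11]{CBS}, whose conclusion is that simple modules are dense. So $U^\circ$ is dense in $U_\bY$. The image of a stratum has dimension exactly $d(L,\bc)$, by Fact~\ref{fact:git}(iii), and \eqref{eq:star} follows. The Lefschetz principle gives the case $p=0$.

For $p>0$, lift Jordan matrices to the Witt vectors by taking Teichm\"uller representatives of the eigenvalues. This preserves multiplicative relations among eigenvalues, as well as dimensions and closure relations of classes. By Lemma~\ref{lem:local}(ii) and Hensel's lemma, an irreducible tuple lifts to an absolutely irreducible tuple in the lifted classes. Apply this to a point of $R^\circ$ and to the summands of a point of $R^\circ(L,\bc)$. The inequality $d(L,\bc)<d$ then follows from characteristic zero.
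\end{proof}

\section{The Goldman form is logarithmic}\label{sec:K2}

Let $F$ be a finitely generated field over $\Bbbk$ and $F_1/F$ a finite Galois extension. Let $\rho:\pi_1(\Sigma)\to\GL_n(F_1)$ be isomorphic to all its Galois conjugates, and suppose that each $M_i$ is conjugate to some $c_i\in\GL_n(\Bbbk)$. A derivation $\partial$ of $F_1/\Bbbk$ gives the parabolic cocycle $(\partial\rho)\rho^{-1}$. The Goldman pairing therefore defines a Galois invariant bilinear form $\omega$ on derivations.

\begin{proposition}\label{prop:K2}
There are $\varphi_i,\psi_i\in F^*$ with $\lambda\omega=\sum_i\dlog\varphi_i\wedge\dlog\psi_i$, where $\lambda=1$ if $p>0$ and $\lambda=[F_1:F]$ if $p=0$. If $v$ is a divisorial valuation of $F$ and all $\rho(\gamma)$ have $v$-integral characteristic polynomials, then $\omega$ is regular at $v$.
\end{proposition}

\begin{proof}
The form attached to $\det\rho$ is $\pm\sum_j\dlog\det A_j\wedge\dlog\det B_j$, and it has both properties. So we may replace $\omega$ by the form attached to $\iota\rho$, where $\iota(x)=x\oplus\det x^{-1}$. Call an element of an abelian group \emph{divisible} if it lies in a divisible subgroup.

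\emph{Step 1: the class.} Write $M_i=h_ic_ih_i^{-1}$. By specialization, choose a representation over $\Bbbk$ with the same boundary classes. Use the $h_i$ to glue it to $\rho$ on the double of $\Sigma$. The fundamental class of the double gives $[\rho]\in H_2(\GL_n(F_1))$. Put $\kappa=\iota_*[\rho]\in K_2(F_1)$.

On the double, the cocycle of a derivation vanishes on the constant half. Hence $\omega(\partial,\partial')$ is the value on $\kappa$ of the cup product cocycle
\[
 [x|y]\longmapsto\tr\bigl(x^{-1}\partial x\cdot\partial'y\,y^{-1}\bigr).
\]
On the commuting pair that represents $\{\varphi,\psi\}$, this value is $(\dlog\varphi\wedge\dlog\psi)(\partial,\partial')$. Thus $\omega=\dlog\kappa$. In particular $\omega$ is alternating, even when $p=2$.

\emph{Step 2: independence of the $h_i$.} The generalized eigenspaces of $c_i$, filtered by the kernels of the powers of the nilpotent part, give a flag. Its stabilizer $Q_i$ contains the centralizer of $c_i$, and the image $\bar c_i$ in the Levi quotient $\bar Q_i$ is central. The center of $\bar Q_i(\Bbbk)$ is a divisible group, so the class of any pair $(\bar c_i,x)$ in $H_2(\bar Q_i(F_1))$ is divisible. Replacing $h_i$ by $h_iz$ changes $[\rho]$ by the class of the commuting pair $(c_i,z)$, up to sign. This class is divisible by Fact~\ref{fact:K2}(ii). Hence $\kappa$ is Galois invariant modulo divisible elements.

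\emph{Step 3: the tame symbol over $F_1$.} Let $v$ be as in the statement, and let $w$ extend it to $F_1$. We may assume that $\rho$ has values in $\GL_n(\cO_w)$. Indeed, its absolutely irreducible constituents are bounded by Burnside's theorem, and the finitely many off-diagonal blocks of the generators can be scaled down. Write $h_i=k_ib_i$ with $k_i\in\GL_n(\cO_w)$ and $b_i\in Q_i(F_1)$. Relative to $\GL_n(\cO_w)$, the class $[\rho]$ is, up to sign, the sum of the cylinders
\[
 [b_i|c_i]-[b_ic_ib_i^{-1}|b_i]\in H_2\bigl(Q_i(F_1),Q_i(\cO_w)\bigr)
 \simeq H_2\bigl(\bar Q_i(F_1),\bar Q_i(\cO_w)\bigr).
\]
In the last group the cylinder is the image of the divisible class of $(\bar b_i,\bar c_i)$. So $\kappa$ comes from $K_2(\cO_w)$ modulo divisible elements. Its tame symbol $\partial_w\kappa$ is therefore divisible, and lies in $\Bbbk^*$.

\emph{Step 4: descent.} If $p=0$, let $\kappa_0\in K_2(F)$ be the norm of $\kappa$. Then $\dlog\kappa_0=\lambda\omega$ and $\partial_v\kappa_0\in\Bbbk^*$. If $p>0$, fix $a$ with $p^a>[F_1:F]$. Step~2 and Fact~\ref{fact:K2}(iii) give $\kappa_0\in K_2(F)$ with $\kappa_0\equiv\kappa\bmod p^a$, so $\dlog\kappa_0=\omega$. Let $e$ and $f$ be the ramification index and residue degree of $w/v$. Then $(\partial_v\kappa_0)^e$ is a $p^a$-th power in the residue field of $w$. Taking norms, $(\partial_v\kappa_0)^{ef}$ is a $p^a$-th power in the residue field of $v$. Since $ef<p^a$, the element $\partial_v\kappa_0$ is a $p$-th power.

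In both cases $\dlog\partial_v\kappa_0=0$. This one-form is, up to sign, the residue of the logarithmic form $\dlog\kappa_0$. Hence $\omega$ is regular at $v$.
\end{proof}

Let $U$ be a component of $U_\bY^\nu$ meeting $U^\circ$, and let $F=\Bbbk(U)$. By Lemma~\ref{lem:local}(iii), the generic point lifts to $R^\circ(F_1)$ for some finite Galois extension, and the proposition applies. The form $\omega$ is nondegenerate, so its Pfaffian
\[
 \Omega=\omega^{[d/2]}
\]
is a nonzero rational top form. Here the divided power of a sum of decomposable two-forms is the sum of the products of $d/2$ distinct terms. Thus $\Omega$ is a sum of products of forms $\dlog\varphi$, up to a constant if $p=0$. We conclude:
\begin{equation}\label{eq:half}
 \text{$\Omega$ has the second and third properties of a Calabi--Yau form.}
\end{equation}

\section{Poles at infinity}\label{sec:poles}

\subsection{The compactification}\label{subsec:compact}
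Let $E_q\subset\Bbbk[G^m]$ be the space of polynomials of degree at most $q$ in the entries of the $m$ matrices and their inverses. Then
\[
 P_G=\Proj\textstyle\bigoplus_qE_q^G\tau^q
\]
is a projective variety containing $G^m\git G$ as the locus $\tau\ne0$. A component $U$ of $U_\bY^\nu$ is finite over $G^m\git G$. Let $X$ be the normalization, in $F=\Bbbk(U)$, of the closure of its image, and let $\nu:X\to P_G$ be the resulting finite map. The boundary $D=X\setminus U$ is the support of an effective ample Cartier divisor.

Let $\rho=(x_1,\dots,x_m)\in G(K)^m$, and let $r$ be the minimum of $\max_j\ell(hx_jh^{-1})$ over $h\in G(K)$. It exists by Lemma~\ref{lem:KN}. If $r=0$, the center of $\rho$ on $P_G$ lies in $G^m\git G$. If $r>0$, the closed orbit provided by that lemma is nonzero, so $|\varphi(\rho)|=\ee^{rq}$ for some $q>0$ and $\varphi\in E_q^G$. The center of $\rho$ is then the point at infinity given by reducing
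\begin{equation}\label{eq:center}
 \varphi\tau^q\longmapsto t^{rq}\varphi(\rho)\in\cO\qquad(\varphi\in E_q^G).
\end{equation}

\begin{theorem}\label{thm:poles}
Assume \eqref{eq:star}, and let $U$ be a component of $U_\bY^\nu$ meeting $U^\circ$. Then $\Omega$ is a Calabi--Yau form on $(X,D)$.
\end{theorem}

In a chart $S/\Gamma$ of Lemma~\ref{lem:local}(iii), the form $\Omega$ is an invariant volume form on $S$. Since $p\nmid|\Gamma|$, no element acts as a reflection. So $S\to S/\Gamma$ is \'etale in codimension one, and by \eqref{eq:codim} the form $\Omega$ has no zero or pole on $U$. In view of \eqref{eq:half}, it remains to prove $\ord_E\Omega\le-1$ for each component $E$ of $D$.

Fix $E$ and put $v=\ord_E$. Embed the completion $\Bbbk(E)((t))$ of $F$ in a field $K$ as in Section~\ref{subsec:valued}. Lift the resulting point of $U^\circ$ to $\rho\in R^\circ(K)$. Its center on $P_G$ is the generic point of $\nu(E)$, which has dimension $d-1$. We conjugate $\rho$ so that it attains the minimum $r>0$.

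\subsection{Connections on fine triangulations}
Represent the standard generators of $\pi_1(\Sigma)$ by simple loops $\gamma_1,\dots,\gamma_m$ in the interior, meeting only at the base point. Give each loop length $1$, and write $|\beta|$ for the length of a subpath. We use triangulations, in the sense of $\Delta$-complexes, in which the $\gamma_j$ are edge paths and the $i$-th boundary circle is a single edge $\partial_i$.

A \emph{connection} assigns $a_e\in G(K)$ to each oriented edge, with inverse values on opposite orientations. The product along a path $\beta$ is $a_\beta$. The connection is \emph{flat} if $a_{\partial f}=1$ for every triangle $f$. A \emph{gauge} $h=(h_x)$, indexed by the vertices, replaces $a_e$ by $h_xa_eh_y^{-1}$ for an edge $e$ from $x$ to $y$. Given $N$, call $a$ \emph{short} if
\[
 \ell(a_e)\le1/N\ \text{ for all edges }e,\qquad
 \ell(a_\beta)\le r|\beta|\ \text{ for all subpaths $\beta$ of the }\gamma_j .
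\]

\begin{lemma}
For every $N$ there is a triangulation carrying a short flat connection with holonomy $\rho$.
\end{lemma}

\begin{proof}
Give $\mathcal B=G(K)/G(\cO)$ the metric $\ell(h^{-1}h')$. For $0\le s\le1$ and $u\in G(\cO)$, convexity \eqref{eq:convex} gives $\ell(t^{-s\sigma}ut^{s\sigma'})\le s\,\ell(t^{-\sigma}ut^{\sigma'})$. Hence $ut^\sigma\mapsto ut^{s\sigma}$ is a well-defined continuous contraction of $\mathcal B$, along paths of constant speed.

Define a $\rho$-equivariant map from the universal cover of $\Sigma$ to $\mathcal B$ as follows. On $\gamma_j$, use the path of this contraction from the origin to its translate by $\rho(\gamma_j)$; its speed is at most $r$. On a lift of a collar of $\partial_i$, take a constant value fixed by the boundary monodromy. Such a point exists because $M_i$ is conjugate to an element of $G(\Bbbk)$. Extend over the rest of the surface by contractibility.

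Triangulate so finely outside the collars that adjacent vertices have images at distance at most $1/N$. Represent the images of the vertices equivariantly by elements $h_x\in G(K)$, and put $a_e=h_x^{-1}h_y$.
\end{proof}

Fix these triangulations. From now on all objects depend on $N$. Among the short flat connections with holonomy conjugate to $\rho$, call $a$ \emph{minimal} if it minimizes
\[
 \Psi(a)=\sum_e\sum_{j=1}^n\log\|\wedge^ja_e\| ,
\]
where $e$ runs over the oriented edges. Minimal connections exist by Lemma~\ref{lem:KN}.

Let $\cA\subset K[[s]]$ be the Banach algebra of series with bounded coefficients. For connections over $K$ or $\cA$ with moderate edge values, write $a'\approx a$ if $a'_e=u_ea_e$ with the family $(u_e-1)$ small. Suppose that $a$ is short and $a'\approx a$. Expanding the product $a'_\beta$ gives
\begin{equation}\label{eq:perturb}
 \|a'_\beta-a_\beta\|\le\ee^{r|\beta|}\max_e\|u_e-1\|<\ee^{r|\beta|},\qquad
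 \|\wedge^ja'_e-\wedge^ja_e\|<\|\wedge^ja_e\| .
\end{equation}
So $a'$ is short, and the terms of $\Psi$ are unchanged. By the ultrametric inequality, the number of edges enters none of our estimates.

Choose a Levi subgroup $L\supset T$, minimal under inclusion, for which there are a minimal connection $a$ and an $L(K)$-valued connection $b\approx a$. The group $G$ itself has this property. Let $\fl=\Lie L$, and from now on let $\fz=\Lie Z(L)$.

\subsection{A Poincar\'e inequality}
Let $\cH$ be the set of $L(K)$-valued gauges $h$ such that $hb$ is short and $\|\wedge^j(hb)_e\|\le\|\wedge^jb_e\|$ for all $e,j$.

\begin{lemma}\label{lem:rigid}
Every $h\in\cH$ becomes moderate after multiplication by a constant gauge with value in $Z(L)(K)$.
\end{lemma}

\begin{proof}
Use the Cartan decomposition of $L$ at each vertex. Integral gauges preserve all norms, so we may assume that $h_x=t^{\sigma_x}$ with $\sigma_x$ dominant for $L$. After multiplying by a central constant, $\sigma_{x_0}$ lies in the span of the coroots of $L$ at one vertex $x_0$. By \eqref{eq:convex}, the gauges $t^{s\sigma}$ with $0\le s\le1$ lie in $\cH$.

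Suppose that $h$ is not moderate. Rescale $\sigma$ so that $\max_x\ell(t^{\sigma_x})=\epsilon_0$, where $\epsilon_0>0$ is independent of $N$ and so close to $0$ that $t^{s\sigma}a\approx t^{s\sigma}b$. By \eqref{eq:perturb} and minimality of $a$, every $t^{s\sigma}a$ is minimal, and the norms $\|\wedge^j(t^{s\sigma}b)_e\|$ do not depend on $s$.

Let $e$ join $x$ to $y$. Apply Gaussian elimination to $(t^{\sigma/2}b)_e$, always with a pivot of largest absolute value. This gives nested row sets $I_j$ and column sets $J_j$ whose minors attain the norms of all the $\wedge^j$. The logarithm of the absolute value of such a minor is affine in $s$ and maximal at $s=1/2$, hence constant. So the weights of $\sigma_x$ on $I_j$ and of $\sigma_y$ on $J_j$ have the same sum, for every $j$. Therefore $\sigma_x$ and $\sigma_y$ have the same weights on $V$ up to order. It follows that $\sigma_x$ takes at most $n!$ values on the whole surface.

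On the other hand, $t^{\sigma_x}$ is obtained from $t^{\sigma_y}$ by moderate left and right factors. Taking norms in finitely many irreducible representations of $L$ gives $\sigma_x-\sigma_y=o(1)$. Since the graph is connected and there are at most $n!$ values, $\sigma_x=\sigma_\infty+o(1)$ uniformly in $x$, for a fixed $\sigma_\infty$. This cocharacter is nonzero and lies in the span of the coroots, so its centralizer $L'$ is a proper Levi subgroup of $L$.

Both $b$ and $t^\sigma b$ are moderate. Hence the entries of $(t^{\sigma/2}b)_e$ between different weight spaces of $\sigma_\infty$ are small, and $(t^{\sigma/2}b)_e^\sharp\in L'(\Bbbk^\sharp)$ for any choice of edges. Apply this to the edges farthest from $L'(K)$, and lift. We find an $L'(K)$-valued connection $b'\approx t^{\sigma/2}a$, contrary to the choice of $L$.
\end{proof}

For $\xi=(\xi_x)$ with $\xi_x\in\fl\otimes K$, put $(d\xi)_e=\xi_x-\Ad(b_e)\xi_y$. We regard $\fz$ as a space of constant families.

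\begin{proposition}\label{prop:poincare}
Uniformly in $\xi$, we have $\dist(\xi,\fz\otimes K)\le\ee^{o(1)}\|d\xi\|$.
\end{proposition}

\begin{idea}
An almost parallel $\xi$ reduces to an infinitesimal symmetry. In a frame where the reduction has closed orbit, this symmetry is semisimple. Its centralizer then supplies a long segment in $\cH$.
\end{idea}

\begin{proof}
Otherwise there is $\xi$ with $\dist(\xi,\fz\otimes K)=1$ and $d\xi$ small. By Lemma~\ref{lem:rigid}, the infimum of $\dist(h\xi,\fz\otimes K)$ over $h\in\cH$ is $\ee^{o(1)}$. Apply Lemma~\ref{lem:KN} to the gauge group of $L$ and the vectors $b_e$, $b_\beta$, $\wedge^jb_e$ and $\xi\bmod\fz$. As bounds, take those defining $\cH$ together with this infimum. We obtain $h\in\cH$, which we may take moderate, such that the infimum is attained and the reduction $\bar y$ has closed orbit. Rescale $h\xi$ and subtract an element of $\fz\otimes K$, to get $\xi'$ with
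\[
 \|\xi'\|=\dist(\xi',\fz\otimes K)=1 .
\]
The coboundary of $\xi'$ for $b'=hb$ is small. So for each invariant polynomial on $\fl$, the values at all the $\xi'_x$ differ by small amounts.

The reduced stabilizer $H$ of $\bar y$ is reductive. The gauge $\Exp(s\xi')$, defined over $\cO[[s]]$, multiplies $b'_e$ on the left by
\[
 \Exp(s\xi'_x)\Exp\bigl(s\Ad(b'_e)\xi'_y\bigr)^{-1},
\]
which differs from $1$ by a small amount. It also fixes $\xi'$. By \eqref{eq:perturb}, its reduction is a formal curve in $H$, so the reduction $\bar\xi$ of $\xi'$ lies in $\Lie H$. A maximal torus $T_H$ of $H$ fixes $\fz$ and fixes $\bar\xi$ modulo $\fz$, so it fixes $\bar\xi$. Thus $\bar\xi\in\Lie T_H$, and each $\bar\xi_x$ is semisimple. These elements have the same invariants, so they are conjugate. They are noncentral, since $\bar\xi\notin\fz\otimes\Bbbk_1$.

Let $\theta\in\ft\otimes\cO$ represent the semisimple part of $\xi'_{x_0}$ at one vertex $x_0$. The semisimple part of each $\xi'_x$ has a representative $\theta_x\in\ft\otimes\cO$ with $\theta_x-\theta$ small. By the Iwasawa decomposition, an integral gauge brings $\xi'_x$ to $\theta_x$ plus a sum of positive root vectors. Remove, in order of height, the components along the roots $\alpha$ with $d\alpha(\theta^\sharp)\ne0$. This requires a bounded number of divisions by the $d\alpha(\theta_x)$, so the gauge used is moderate.

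In the resulting frame every $(\xi'_x)^\sharp$ has semisimple part $\theta^\sharp$. Hence the edge values reduce into $L'=Z_L(\theta^\sharp)$, a proper Levi subgroup by Fact~\ref{fact:groups}(ii). We have found a moderate gauge $h_1$ and an $L'(K)$-valued connection $b''\approx h_1b$.

Fix a real cocharacter $\sigma$ of $Z(L')$ that is noncentral in $L$ and sufficiently close to $0$. The gauge $h_2=h_1^{-1}t^\sigma h_1$ satisfies $h_2b\approx b$, so $h_2\in\cH$. But $\Ad h_2$ has the eigenvalues $t^{\alpha(\sigma)}$, contradicting Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Correcting the curvature}
A \emph{relative cochain} $z=(z_e)$ has coefficients in $\fl$, satisfies $z_{\bar e}=-\Ad(b_e^{-1})z_e$, and vanishes on the $\partial_i$. For a triangle with oriented boundary $e_1e_2e_3$, put
\[
 (dz)_f=z_{e_1}+\Ad(b_{e_1})z_{e_2}+\Ad(b_{e_1}b_{e_2})z_{e_3}.
\]
Let $\ab$ denote the map $L\to L/L_\der$ and also its differential. Then $dz$ lies in the space $C^2_0$ of families $(\eta_f)$ with $\sum_f\ab\eta_f=0$. This is the annihilator of the constant families $\fz\otimes K$. Fix an orientation of each edge, and for small $z$ let $z*b$ be the connection with values $\Exp(z_e)b_e$.

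\begin{lemma}\label{lem:newton}
Suppose that $\prod_i\ab b_{\partial_i}=1$. Let $z_0$ be a small relative cochain over $K$ or $\cA$ with $dz_0=0$. Then there is a small relative cochain $z$ over the same ring such that $z*b$ is flat. If $b$ is flat and $z_0\equiv0\bmod s$, then $z\equiv z_0\bmod s^2$.
\end{lemma}

\begin{proof}
We first show that $d$ has a right inverse $J$ on $C^2_0$ of norm at most $\ee^{o(1)}$. By the Smith normal form, it suffices to prove $\dist(\eta,\fz\otimes K)\le\ee^{o(1)}\|d^*\eta\|$ for the transpose $d^*$. Suppose instead that $\|\eta\|=\dist(\eta,\fz\otimes K)=1$ and that $d^*\eta$ is small. Transport $\eta_f$ to the three corners of $f$. The holonomies $b_{\partial f}$ differ from $1$ by small amounts, because $a$ is flat. So smallness of $d^*\eta$ says that two corners at a vertex, separated by an interior edge, carry values with small difference. The link of each vertex is connected. Choosing one corner at each vertex therefore gives $\xi$ with $d\xi$ small and $\dist(\xi,\fz\otimes K)=\ee^{o(1)}$. This contradicts Proposition~\ref{prop:poincare}.

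Put $\Phi(z)_f=\Log((z*b)_{\partial f})$. Then $\Phi(0)$ is small, and $\Phi(z)=\Phi(0)+dz+\Phi_2(z)$ with $\Phi_2(0)=0$ and
\[
 \|\Phi_2(z)-\Phi_2(z')\|\le\ee^{o(1)}\max(\|\Phi(0)\|,\|z\|,\|z'\|)\,\|z-z'\| .
\]
Choose a complement $\mathfrak c$ of $\Lie L_\der$ in $\fl$ and a triangle $f_0$. Let $\Pi$ be the projection onto $C^2_0$ along the copy of $\mathfrak c$ at $f_0$. If $z_0$ and $\Phi(0)$ have norm at most $\ee^{-\epsilon}$, then
\[
 z\longmapsto z_0-J\Pi\bigl(\Phi(0)+\Phi_2(z)\bigr)
\]
is a contraction of the ball of radius $\ee^{-\epsilon/2}$. Its fixed point satisfies $\Pi\Phi(z)=0$. So $z*b$ is flat on every triangle except possibly $f_0$, where its holonomy is $\Exp\zeta$ with $\zeta$ in $\mathfrak c$. The product of all the abelianized holonomies is $\prod_i\ab b_{\partial_i}=1$. As $\ab\circ\Exp$ is a formal isomorphism on $\mathfrak c$, we get $\zeta=0$. If $b$ is flat, then $\Phi_2$ vanishes to second order, which gives the last assertion.
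\end{proof}

\begin{proposition}\label{prop:nondegenerate}
We have $L=G$, and $a_{\partial_i}^\sharp\in C_i(\Bbbk^\sharp)$ for every $i$.
\end{proposition}

\begin{proof}
The element $a_{\partial_i}^\sharp=b_{\partial_i}^\sharp$ lies in $L\cap Y_i$, a finite union of $L$-classes. So it is conjugate under $L(\Bbbk^\sharp)$ to some $c_i\in(L\cap Y_i)(\Bbbk)$. The results above apply to every $L(K)$-valued $b\approx a$. Lifting the conjugating elements, we may therefore assume that $b_{\partial_i}$ is $L(K)$-conjugate to $c_i$. The product $\prod_i\ab c_i=\prod_f\ab b_{\partial f}$ is a $\Bbbk$-point congruent to $1$, so it equals $1$.

Lemma~\ref{lem:newton} with $z_0=0$ gives a flat $L(K)$-valued connection $a'\approx a$. Its holonomy $\rho'\in R_\bY(K)$ has boundary classes $L\cdot c_i$. By \eqref{eq:perturb},
\begin{equation}\label{eq:same}
 |\varphi(\rho')-\varphi(\rho)|<\ee^{rq}\qquad(\varphi\in E_q^G).
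\end{equation}
By \eqref{eq:center}, $\rho'$ has the same center on $P_G$ as $\rho$. The Zariski closure over $\Bbbk$ of the image of $\rho'$ in $P_G$ thus contains $\nu(E)$ properly, and has dimension at least $d$. Now \eqref{eq:codim} forces $\rho'\in R^\circ(K)$. Hence $L=G$ and $c_i\in C_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poles}}
We may now take $b=a$. A relative cocycle $z$ defines a tangent vector at $\rho$, hence a derivation $\partial_z:F\to K$. Fix $\epsilon>0$.

\emph{Step 1: bounded cocycles are logarithmic vector fields.} We claim that
\begin{equation}\label{eq:logvector}
 |\partial_z\varphi|\le\ee^\epsilon\|z\|\,|\varphi|\qquad(\varphi\in F).
\end{equation}
Let $\|z\|=1$, and apply Lemma~\ref{lem:newton} to $z_0=st^\epsilon z$. We get an arc $\rho'\in R_\bY(\cA)$ through a conjugate of $\rho$, with tangent vector $t^\epsilon z$. It satisfies \eqref{eq:same} in the norm of $\cA$. Evaluation on this arc gives a homomorphism
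\[
 \iota:F\to K[[s]]\cap\operatorname{Frac}\cO[[s]].
\]

An element of the local ring of $P_G$ at $\nu(E)$ is a ratio $\psi/\psi_0$ with $\psi,\psi_0\in E_q^G$, $q>0$ and $|\psi_0|=\ee^{rq}$. By \eqref{eq:same}, $\iota(t^{rq}\psi_0)$, meaning $t^{rq}\iota(\psi_0)$, is a unit of $\cO[[s]]$, and $\iota(\psi/\psi_0)\in\cO[[s]]$. The ring $\cO[[s]]$ is integrally closed, because $\cO$ is completely integrally closed \cite[Ch.~V, \S1.4]{Bou}. So $\iota$ maps the integral closure of this local ring in $F$ into $\cO[[s]]$. The valuation ring $\cO_v$ is obtained from that closure by inverting elements of absolute value $1$. Their images have unit constant term, so $\iota(\cO_v)\subset\cO[[s]]$.

For $\varphi\in F^*$, some positive power of $\varphi$ is a power of $\psi_0$ times a unit of $\cO_v$. Hence a power of $\iota(\varphi)/\varphi$ is a unit of $\cO[[s]]$, and so is $\iota(\varphi)/\varphi$ itself. Its coefficient of $s$ is $t^\epsilon\partial_z\varphi/\varphi$. This proves \eqref{eq:logvector}.

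\emph{Step 2: Poincar\'e duality is bounded.} By Proposition~\ref{prop:nondegenerate}, the operator $1-\Ad a_{\partial_i}$ has the same rank as its reduction over $\Bbbk^\sharp$. It therefore has a moderate right inverse on its image. So every parabolic cocycle $z$ is cohomologous to a relative cocycle of norm at most $\ee^{o(1)}\|z\|$. By Step~1, the functional $z\mapsto\partial_z\varphi/\varphi$ on parabolic cocycles has norm at most $\ee^{\epsilon+o(1)}$. Extend it to all $1$-cochains without increasing its norm. Since it kills coboundaries, the trace form identifies it with a $1$-cycle $c$ with coefficients in $\fg_\rho$.

Push $c$ off the $1$-skeleton as follows. Move each vertex into an adjacent triangle. Replace each edge $e$ by a path that turns around its origin, runs parallel to $e$, and turns around its end, without meeting $\partial\Sigma$. Intersecting the resulting cycle with the edges gives a relative cocycle $z_\varphi$ that is Poincar\'e dual to $c$. Each value of $z_\varphi$ is a signed sum of coefficients of $c$, each transported along at most two edges. Consequently
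\[
 \|z_\varphi\|\le\ee^{\epsilon+o(1)},\qquad
 \omega(z,z_\varphi)=\pm\partial_z\varphi/\varphi\quad\text{for all }z .
\]

\emph{Step 3: conclusion.} Let $\{\,,\}$ be the bracket on $F$ inverse to $\omega$. Steps~1 and~2 give
\[
 \bigl|\{\varphi,\psi\}/\varphi\psi\bigr|=|\partial_{z_\varphi}\psi/\psi|\le\ee^{2\epsilon+o(1)}.
\]
The left side depends on neither $N$ nor $\epsilon$, so it is at most $1$. Take \'etale coordinates $x_1,\dots,x_d$ at the generic point of $E$, with $E=\{x_1=0\}$. The matrix $B=(\{x_i,x_j\}/x_ix_j)$ has entries in $\cO_v$, and
\[
 \Omega=\pm\operatorname{Pf}(B)^{-1}\dlog x_1\wedge\dots\wedge\dlog x_d .
\]
Hence $\ord_E\Omega\le-1$. \qed

\section{Reducible components and central covers}\label{sec:proofA}

\subsection{Generic classes}\label{subsec:generic}
Suppose that $\bC$ is intrinsically generic. The scheme
\[
 \Bigl\{(A_j,B_j,h_i,y_i)\in G^{2g+k}\times\textstyle\prod_iY_i:\
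 \prod_j[A_j,B_j]\prod_ih_iy_ih_i^{-1}=1\Bigr\}
\]
is smooth over $\prod_iY_i$, by Lemma~\ref{lem:local}(ii) and the Jacobian criterion. It is therefore reduced, and isomorphic to $R_\bY\times G^k$. This is the smooth evaluation map of \cite[\S4]{Su}:
\begin{equation}\label{eq:evaluation}
 R_\bY\times G^k\longrightarrow\textstyle\prod_iY_i .
\end{equation}
In particular $R^\circ$ is dense in $R_\bY$. Theorem~\ref{thm:poles} and Lemma~\ref{lem:criterion} now prove Theorem~\ref{thm:A} in case (a).

\subsection{Components coming from Levi subgroups}
Assume (b) or (c). In this subsection $G$ is either $\GL_n$ or a product of a torus and simply connected simple groups. Let $U$ be any component of $U_\bY^\nu$. Its image in $U_\bY$ is dominated by an irreducible component $Z$ of some stratum $R^\circ(L,\bc)$. Let $U_L$ be the corresponding component of the normalized relative character variety of $L$. The map $U_L\to U$ is finite and surjective by Fact~\ref{fact:git}.

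\begin{lemma}\label{lem:separable}
The map $U_L\to G^m\git G$ is generically unramified.
\end{lemma}

\begin{proof}
Let $\rho\in Z$ be general. We must show that the differentials of $G$-invariant functions separate the vectors of $H^1_{\rm par}(\fl_\rho)$.

Suppose that $g\ge1$. The variety $Z$ is stable under multiplying $A_1$ by $Z(L)^\circ$. For a general such multiple, the centralizer in $G$ of the semisimple part of $A_1$ lies in $L$. So $H=Z_G(\rho)$ equals $Z_L(\rho)$, which is linearly reductive by Lemma~\ref{lem:local}(i). Since $\rho$ is general, Lemma~\ref{lem:local}(iii) shows that $H$ acts trivially on $H^1_{\rm par}(\fl_\rho)$. This space embeds in the normal space to the closed orbit $G\cdot\rho\subset G^m$. By the slice theorem, every $H$-invariant linear form on that normal space is the differential of a $G$-invariant function. These forms separate $H$-fixed vectors.

Suppose that $g=0$. Treating the factors separately, we may take $G=\GL_n$. Write $\rho=\bigoplus_a\rho_a$ with $\rho_a$ irreducible. The variety $Z$ is a product, so a summand $\rho_a$ with $H^1_{\rm par}\ne0$ is isomorphic to no other summand. Choose $x\in\Bbbk[\pi_1(\Sigma)]$ acting as $1$ on $\rho_a$ and as $0$ on the others. Then $3x^2-2x^3$ acts in the same way on any first-order deformations of the summands. So if the character of $\rho$ is constant to first order, the same holds for $\rho_a$. An irreducible representation has no nontrivial first-order deformation with constant character.
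\end{proof}

\begin{proposition}\label{prop:levi}
The compactification $(X,D)$ of $U$ in Section~\ref{subsec:compact} has a Calabi--Yau form.
\end{proposition}

\begin{proof}
The group $L_\der$ is simply connected. By Proposition~\ref{prop:star} and Theorem~\ref{thm:poles}, the Pfaffian $\Omega$ is a Calabi--Yau form on the compactification $(X_L,D_L)$ of $U_L$ defined by $L\subset\GL(V)$.

The field $\Bbbk(U_L)$ is separable over $F=\Bbbk(U)$ by Lemma~\ref{lem:separable}. So the generic point of $U_L$ lifts to some $\rho\in Z(F_1)$ with $F_1/F$ finite Galois. The Galois conjugates of $\rho$ have closed $G$-orbits and the same invariants, so they are conjugate to $\rho$. Proposition~\ref{prop:K2} shows that $\Omega$ is defined over $F$ and satisfies \eqref{eq:half} there.

Let $v$ be a prime divisor of $X$, and let $w$ extend $v$ to $\Bbbk(U_L)$. If $v$ meets $U$, then $w$ is a divisor of $U_L$. As $\Omega$ does not vanish at $w$, it does not vanish at $v$.

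Suppose that $v$ lies in $D$, and use $w$ to regard $\rho$ as a point of $L(K)^m$. The minimum $r$ of Section~\ref{subsec:compact} is the same for $L$ and for $G$. This follows from the Iwasawa decomposition, since passing from a block triangular matrix to its block diagonal part does not increase $\ell$. By \eqref{eq:center}, the center of $w$ on $P_L$ maps to the center of $v$ on $P_G$. So it has dimension at least $\dim U-1$, and $w$ is a component of $D_L$. As $\Omega$ has a pole at $w$, it has a pole at $v$. Together with \eqref{eq:half}, these facts give $\divi\Omega=-D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
By Lemma~\ref{lem:criterion}, it remains to find a Calabi--Yau form in cases (b) and (c) for an arbitrary group in very good characteristic. We follow the central descent of \cite[\S10]{Su}.

The isogeny $\tilde G=Z(G)^\circ\times G_\der^{\rm sc}\to G$ is \'etale, and $p$ does not divide its degree. Since $\pi_1(\Sigma)$ is free, the lifts of the points of $R_\bY$ form an \'etale Galois cover $\tilde R$. Its group $\Delta$ acts by central translations, and $p\nmid|\Delta|$. Thus $U=\tilde U/\Delta'$, where $\tilde U$ is a component of the normalization of $\tilde R\git\tilde G$ and $\Delta'$ is its stabilizer.

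The variety $\tilde R$ is a finite union of varieties $R_{\tilde\bY}$. By Lemma~\ref{lem:separable} and Fact~\ref{fact:git}(i), each component of $U_{\tilde\bY}$ is birational to its image in $\tilde G^m\git\tilde G$. Hence $\tilde U$ is a component of some $U^\nu_{\tilde\bY}$, and Proposition~\ref{prop:levi} gives $(\tilde X,\tilde D,\Omega)$.

Central translations preserve the spaces $E_q$ and the Goldman pairing. So $\Delta'$ acts on $\tilde X$ and fixes $\Omega$. Put $X=\tilde X/\Delta'$. Taking norms shows that its boundary is the support of an effective ample Cartier divisor. The quotient is tame, so $\ord_w\Omega+1=e(w/v)(\ord_v\Omega+1)$ for divisorial valuations $w$ over $v$. Hence $\Omega$ is a Calabi--Yau form on $X$. \qed

\section{Global \texorpdfstring{$F$}{F}-regularity and an example}\label{sec:Freg}

Assume $p>0$. We use standard properties of $F$-purity and strong $F$-regularity \cite{ST}. Both are local in the smooth topology and pass to direct summands. On an $F$-pure variety the test ideal is radical, defines the locus where strong $F$-regularity fails, and is preserved by every $p^{-1}$-linear map.

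\subsection{Proof of Theorem~\ref{thm:B}}
The following weight argument is in the spirit of Fedder and Watanabe \cite{FW}.

\begin{lemma}\label{lem:class}
Let $Y$ be the closure of a conjugacy class in $G$. Then $Y^\nu$ is strongly $F$-regular wherever it is $F$-pure.
\end{lemma}

\begin{proof}
Let $su\in Y$ be a Jordan decomposition, and put $M=Z_G(s)^\circ$. The map $G\times M\to G$, $(h,x)\mapsto hsxh^{-1}$, is smooth at $(1,u)$. The map $\Log:M\to\Lie M$ is \'etale at every unipotent element, since its \'etale locus is open, invariant and contains $1$. So, locally in the smooth topology, $Y^\nu$ is the normalization $\mathcal N$ of a nilpotent orbit closure in $\Lie M$.

The group $M\times\mathbb G_m$ acts on $\mathcal N$, the second factor by dilation. There are finitely many $M$-orbits $O$. Each is stable under dilation, and is \'etale over a nilpotent orbit because centralizers are smooth. The Kirillov form $\tr(x[\xi,\eta])$ is symplectic on $O$ and has weight $1$. Its Pfaffian is an $M$-invariant volume form of weight $\frac12\dim O$. All orbits have even dimension, so the volume form of the open orbit generates the canonical sheaf $\omega_{\mathcal N}$.

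Suppose that the test ideal has a nonempty zero set in the $F$-pure locus, and let $O$ be an orbit open in that set. The Cartier operator on $\omega_{\mathcal N}$ is surjective along $O$. It induces a surjective equivariant map $\Fr_*\mathcal L\to\mathcal L$, where $\mathcal L=\omega_{\mathcal N}|_O$. By duality, this is a nonzero $M\times\mathbb G_m$-invariant section of $(\mathcal L\otimes\omega_O^{-1})^{p-1}$. But the $M$-invariant sections have weight $\frac12(p-1)(\dim\mathcal N-\dim O)$. So $O$ is the open orbit, where $\mathcal N$ is smooth. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $X$ as in Section~\ref{subsec:generic}. By Lemma~\ref{lem:local}(i) and the slice theorem, $U$ is \'etale locally $S/\Gamma$, where $S$ is a slice in the normalization of $R_\bY$ and $p\nmid|\Gamma|$. By \eqref{eq:codim}, the form $\Omega$ generates $\omega_S$. It is fixed by $\mathsf C$, so $S$ is $F$-pure.

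By \eqref{eq:evaluation}, $S$ is locally equivalent in the smooth topology to the normalization of the class closure $\prod_iY_i\subset G^k$. Lemma~\ref{lem:class} shows that $S$ is strongly $F$-regular. The same then holds for $S/\Gamma$, and so for $U$. Lemma~\ref{lem:criterion} makes $X$ globally $F$-regular. Such varieties are Cohen--Macaulay, and their nef line bundles have no higher cohomology \cite{SS}. Finally, $U$ is Gorenstein because $K_U\sim0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We may take $V$, and hence $X$, $D$ and $\Omega$, to be defined over $\mathbb F_q$. Fulton's trace formula \cite{Fulton}, applied to $X$ and $D$, gives
\[
 \#U(\mathbb F_q)\equiv\sum_i(-1)^i\tr\bigl(\Fr_q\mid H^i(X,\cO_X(-D))\bigr)\pmod p .
\]
Since $\cO_X(-D)\simeq\omega_X$, Theorem~\ref{thm:B} and Serre duality leave only the term $i=d$. That space is dual to the line spanned by $\Omega$, and $\Fr_q$ is dual to a power of $\mathsf C$. So the trace is $1$, and $d$ is even.
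\end{proof}

\subsection{Genericity is needed for \texorpdfstring{$F$}{F}-regularity}

\begin{example}\label{ex:sym}
Let $G=\GL_n$ with $n\ge p$, let $(g,k)=(1,1)$, and let $C_1=\{1\}$. The closed orbits are those of diagonal pairs, so Lemma~\ref{lem:separable} gives $U=(\mathbb G_m^2)^n/\mathfrak S_n$. Theorem~\ref{thm:A} shows that $U$ is canonical and Frobenius split.

The quotient map is \'etale in codimension one. Hence every $\Bbbk[U]$-linear map from $\Bbbk[(\mathbb G_m^2)^n]$ to $\Bbbk[U]$ has the form $\varphi\mapsto\sum_{w\in\mathfrak S_n}w(\psi\varphi)$. Its values vanish at the identity, because $n!=0$ in $\Bbbk$. So the inclusion of $\Bbbk[U]$ does not split. A strongly $F$-regular ring splits off from every finite extension. Therefore $U$ is not strongly $F$-regular, and none of its compactifications is globally $F$-regular.
\end{example}

\end{document}
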